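# Optimal Neighbor Sets and Sharp Error Rates for Nearest-Neighbor Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Nearest-Neighbor Gaussian Process (NNGP) conditions each location on at most $m$ others. We determine how closely it can reproduce a Matérn parent process of smoothness $\nu$ at $n$ quasi-uniform locations in $[0,1]^d$. If $\nu+d/2$ is not an integer, the smallest Kullback–Leibler error over all reference sets, orderings and neighbor sets has exact order $n\,m^{-3-4\nu/d}$ for large $m\le\sqrt n$. Nearest neighbors are suboptimal: their best error has exact order $n\,m^{-2-2\nu/d}$. In particular, polylogarithmic neighbor sets cannot make the error vanish. If $\nu+d/2$ is an integer, we obtain error $O(ne^{-cm^{1/d}})$ without imposing boundary conditions on the parent. The upper bounds come from an explicit construction with $O(n)$ reference locations, which extends to arbitrary designs at the price of a logarithmic factor.

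## 1 Introduction

Likelihood calculations for a Gaussian process at $n$ locations ordinarily take order $n^3$ operations. Vecchia (1988) reduced this cost by shortening the conditioning sets in the chain rule. Datta, Banerjee, Finley and Gelfand (2016) proved that any such construction, on any finite reference set, extends to a valid spatial process with sparse precision matrices. They called it the NNGP. Their theorem does not say how close the NNGP is to its parent. Their simulations suggest that a small, fixed number of nearest neighbors is adequate.

The strongest accuracy guarantee we know of is due to Schäfer, Katzfuss and Owhadi (2021), building on Schäfer, Sullivan and Owhadi (2021). They show that $O(\log^d(n/\epsilon))$ neighbors give Kullback–Leibler error $\epsilon$. Their locations are quasi-uniform, and their covariance is the Green's function of an elliptic differential operator with zero boundary values. Within the Matérn family, this requires $\nu+d/2$ to be an integer and the process to be modified at the boundary. It excludes, for example, the exponential covariance in the plane. Kang, Schäfer, Guinness and Katzfuss (2024) derive statistical consequences in a similar setting, and record the expectation that other smoothness values behave similarly.

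Other work addresses different measures of accuracy. Zhu, Peruzzi, Li and Dunson (2024) give Wasserstein bounds. Szabo and Zhu (2024) show that bounded neighbor sets suffice for optimal posterior contraction, which does not require closeness to the parent. Stein (2002, 2011) and Bao, Ye and Yang (2020) study the screening effect for individual predictions.

We treat the unmodified Matérn process for every $\nu>0$ and $d\ge1$. For non-integer $\nu+d/2$ we prove matching upper and lower bounds, and the lower bounds allow every ordering and every reference set. The optimal rate is attained by supplementing the nearest neighbors with a progressively thinner set of distant points. Stein, Chi and Welty (2004) recommended including some distant points; our results identify exactly the gain in rate.

Several tools are borrowed. Inequalities for functions with many zeros come from scattered data approximation (Narcowich, Ward and Wendland, 2005). The decay argument follows the pattern of Jaffard (1990) and, for integer order, Hangelbroek, Narcowich and Ward (2010). Hangelbroek, Narcowich, Rieger and Ward (2018) add points outside a domain to avoid boundary effects. We also use graded quadtrees, the bump functions familiar from lower bounds for quadrature, and a standard absorption argument from elliptic regularity theory.

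Section 2 defines the error and states the main theorem. Section 3 gives the construction, and Section 4 shows that its rate cannot be improved. Section 5 works out some examples, and Section 6 discusses what remains open. The main proofs are in the appendices.

## 2 Accuracy of the Nearest-Neighbor Gaussian Process

### 2.1 Error of a density on a directed acyclic graph

Let $w$ be a centered Matérn process on $\mathbb R^d$, with spectral density proportional to
$$(\kappa^2+|\xi|^2)^{-\alpha},\qquad \alpha=\nu+d/2,\quad \kappa>0,\quad \nu>0 .$$
Let $\mathcal T\subset[0,1]^d$ be a set of $n$ data locations, and let $\mathcal S=\{s_1,s_2,\ldots\}\supseteq\mathcal T$ be a finite ordered reference set in $\mathbb R^d$. Put $P_i=\{s_1,\ldots,s_i\}$ and choose neighbor sets $N(s_i)\subseteq P_{i-1}$. Every directed acyclic graph on $\mathcal S$ arises in this way. The NNGP density on $\mathcal S$ is
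$$\tilde p(w_{\mathcal S})=\prod_i p\big(w(s_i)\mid w_{N(s_i)}\big).$$
Write $v(x\mid P)=\operatorname{var}(w(x)\mid w_P)$. By the chain rule, the error is
$$\mathcal E=\mathrm{KL}\big(p(w_{\mathcal S})\,\|\,\tilde p(w_{\mathcal S})\big)=\frac12\sum_i\log\frac{v(s_i\mid N(s_i))}{v(s_i\mid P_{i-1})}.\tag{1}$$

Let $\mathcal E_{\rm opt}(\mathcal T,m)$ be the infimum of (1) over all finite $\mathcal S\supseteq\mathcal T$, all orderings and all neighbor sets of size at most $m$. Let $\mathcal E_{\rm nn}(\mathcal T,m)$ be the infimum when $N(s_i)$ must consist of the $\min(m,i-1)$ nearest predecessors of $s_i$.

### 2.2 The optimal rate

Call $\mathcal T$ *quasi-uniform*, with constant $\Lambda$, if its points are at least $n^{-1/d}/\Lambda$ apart and every point of $[0,1]^d$ is within $\Lambda n^{-1/d}$ of $\mathcal T$. Throughout, $c,C,m_0,n_0$ and the constants implied by $\asymp$ depend only on $d,\nu,\kappa$ and, where it appears, $\Lambda$.

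**Theorem 1.** *Let $\mathcal T$ be quasi-uniform and let $m_0\le m\le\sqrt n$.*

*(a) If $\alpha$ is not an integer, then*
$$\mathcal E_{\rm opt}(\mathcal T,m)\asymp n\,m^{-3-4\nu/d},\qquad \mathcal E_{\rm nn}(\mathcal T,m)\asymp n\,m^{-2-2\nu/d}.$$

*(b) If $\alpha$ is an integer, then $\mathcal E_{\rm opt}(\mathcal T,m)\le\mathcal E_{\rm nn}(\mathcal T,m)\le Cn\exp(-cm^{1/d})$.*

*All the upper bounds are attained with $|\mathcal S|\le Cn$.*

For non-integer $\alpha$, the error can therefore be made to vanish exactly when $m/n^{d/(3d+4\nu)}\to\infty$. With nearest neighbors the condition is $m/n^{d/(2d+2\nu)}\to\infty$. Both thresholds lie below $\sqrt n$.

## 3 Construction and implementation

### 3.1 The reference set and its ordering

In this section $\mathcal T$ is any set of $n$ distinct points in $[0,1]^d$, and $m_0\le m\le n$. Put $R=\lfloor c_0m^{1/d}\rfloor$, where $c_0<1$ is a sufficiently small constant depending on $d$. Write $\mathrm{Cube}(x,\rho)=x+[-\rho,\rho]^d$.

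For $j\ge0$, partition $\mathbb R^d$ into the level-$j$ tiles $R2^{-j}(a+[0,1)^d)$, $a\in\mathbb Z^d$. A tile is *heavy* if it contains more than $R^d$ data locations. Let $U_j$ be the union of the heavy level-$j$ tiles. Then $\mathcal T\subset U_0\supseteq U_1\supseteq\cdots$, and these sets are eventually empty. Define
$$G_j=\{x\in2^{-j}\mathbb Z^d:\operatorname{dist}_\infty(x,U_j)\le2R2^{-j}\},\qquad \mathcal T_j=\mathcal T\cap(U_j\setminus U_{j+1}).$$
The reference set $\mathcal S$ is the union of all these sets, listed in stages. Stage $-1$ is $G_0$, and stage $j\ge0$ is $\mathcal T_j\cup G_{j+1}$. A repeated point is kept at its first occurrence. The order within a stage is arbitrary.

### 3.2 Graded neighbor sets

Let $M=M(d,\nu)$ be the constant of Lemma 2 below, and put $K=\lfloor\log_2(R/M)\rfloor$. For a point $x$ of stage $j$, put $h=2^{-j}$. Its *graded neighbor set* consists of its predecessors in
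$$\mathrm{Cube}(x,Rh)\ \cup\ \bigcup_{l=1}^K\Big(4^lh\,\mathbb Z^d\cap\mathrm{Cube}(x,2^lRh)\Big).\tag{2}$$
Each doubling of the distance quadruples the spacing between neighbors.

**Theorem 2.** *The graded neighbor sets have at most $m$ elements. For every $\nu>0$, with the reference set and ordering above,*
$$\mathcal E\le C|\mathcal S|\,m^{-1-4\alpha/d}\ \text{ for graded neighbors},\qquad \mathcal E\le C|\mathcal S|\,m^{-1-2\alpha/d}\ \text{ for $m$ nearest neighbors}.$$
*If $\alpha$ is an integer, both choices give $\mathcal E\le C|\mathcal S|\exp(-cm^{1/d})$.*

*Moreover, $|\mathcal S|\le Cn\log(2/\eta)$, where $\eta$ is the smallest sup-norm distance between two data locations. If $\mathcal T$ is quasi-uniform, then $|\mathcal S|\le C(n+m\log n)$. The last bound also holds in expectation for independent uniform locations.*

The proof is in Appendix C.

### 3.3 Computational complexity and hierarchical models

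One evaluation of $\tilde p$ takes $O(|\mathcal S|m^3)$ operations. The graph does not involve $\kappa$ or the variance, so it need not be rebuilt when these parameters are updated.

Suppose the data $y$ depend on the process only through $w_{\mathcal T}$, with any likelihood, and fix the parameters. The chain rule writes $\mathcal E$ as the divergence between the two marginal laws of $y$, plus the expected divergence between the two posteriors of $w_{\mathcal S}$. Theorem 2 therefore bounds both.

## 4 Alternate reference sets, orderings and neighbor sets

The lower bound requires only that the reference set have no large gaps on average. In particular, it covers the usual choice $\mathcal S=\mathcal T$ with the maximin ordering of Guinness (2018).

**Theorem 3.** *Suppose $\alpha$ is not an integer, $n\ge n_0$ and $1\le m\le\sqrt n$. Let $\mathcal S\subset\mathbb R^d$ be any finite set with*
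$$\int_{[0,1]^d}\operatorname{dist}(z,\mathcal S)^{2\alpha}\,dz\le\Lambda n^{-2\alpha/d}.\tag{3}$$
*For every ordering and all neighbor sets of size at most $m$,*
$$\mathcal E\ge c\,n\,m^{-1-4\alpha/d}.$$
*For every ordering with $m$ nearest neighbors,*
$$\mathcal E\ge c\,n\,m^{-1-2\alpha/d}.$$

The proof is in Appendix D. Its main difficulty is that the predecessors of a point can have holes of any shape. Around each block of volume comparable to $m$, we stop the ordering when a weighted measure of these holes first falls below a threshold. The later points then interact appreciably with the whole block, and $m$ neighbors cannot capture that interaction.

*Proof of Theorem 1.* Every superset of a quasi-uniform $\mathcal T$ satisfies (3), with $\Lambda^{2\alpha}$ in place of $\Lambda$. Also $m\log n\le Cn$, $1+4\alpha/d=3+4\nu/d$ and $1+2\alpha/d=2+2\nu/d$. Apply Theorems 2 and 3. ∎

## 5 Illustrations

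The table specializes Theorem 1 to the plane. The threshold is the order that $m$ must exceed for the error to vanish.

| $\nu$ | Nearest-neighbor error | Threshold | Optimal error | Threshold |
|---|---|---|---|---|
| $1/2$ | $nm^{-5/2}$ | $n^{2/5}$ | $nm^{-4}$ | $n^{1/4}$ |
| $3/2$ | $nm^{-7/2}$ | $n^{2/7}$ | $nm^{-6}$ | $n^{1/6}$ |
| $5/2$ | $nm^{-9/2}$ | $n^{2/9}$ | $nm^{-8}$ | $n^{1/8}$ |

For $\nu=1,2,\ldots$, a sufficiently large multiple of $\log^2n$ neighbors is enough.

Below the threshold, the NNGP and its parent are asymptotically singular on $\mathcal S$. To see this, let $\lambda_i$ be the eigenvalues of the parent covariance relative to the NNGP covariance. Then $\mathcal E=\frac12\sum(\lambda_i-1-\log\lambda_i)$, while minus the logarithm of the Hellinger affinity is $\frac12\sum\log\{(1+\lambda_i)/(2\sqrt{\lambda_i})\}$. If the second sum stays bounded, all $\lambda_i$ lie in a compact subset of $(0,\infty)$, on which the two summands are comparable. Hence $\mathcal E\to\infty$ forces the total variation distance to tend to one.

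The rates also hold for independent uniform locations. In that case $\Pr\{\operatorname{dist}(z,\mathcal T)>\rho\}\le e^{-cn\rho^d}$ for $z\in[0,1]^d$, so (3) holds in expectation. Markov's inequality and Theorems 2 and 3 give the conclusions of Theorem 1 with probability at least $1-\epsilon$, with constants depending on $\epsilon$.

## 6 Summary and conclusions

For non-integer $\nu+d/2$, the best possible NNGP error is polynomial in $m$. Graded neighbor sets attain it, and nearest neighbors do not, whatever the ordering. For integer $\nu+d/2$, a suitable reference set gives exponential accuracy without boundary conditioning or regularity of the design.

The results have four limitations.

- The upper bounds use auxiliary reference locations, some outside the domain. If one insists on $\mathcal S=\mathcal T$, the lower bounds remain valid, but we do not prove matching upper bounds. The boundary may make that case strictly harder.
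- The lower bounds concern the law of $w_{\mathcal S}$. They do not preclude a smaller error after adding noise or integrating out auxiliary locations.
- We prove no lower bound for integer $\alpha$.
- The constants are not explicit, so the theorems do not prescribe $m$ for a particular dataset.

## Appendix

## A The error in terms of Sobolev functions

Let $\mathcal L=(\kappa^2-\Delta)^{\alpha/2}$ and $H=H^\alpha(\mathbb R^d)$, with inner product $\langle f,g\rangle=\int\mathcal Lf\,\mathcal Lg$ and norm $\|f\|$. Write $\|f\|_2$ for the $L^2$ norm. Up to a constant factor, $H$ is the reproducing kernel Hilbert space of $w$. Let $H_P$ be the subspace of functions vanishing on $P$. Then $v(x\mid P)$ is, up to a fixed factor, the squared norm of evaluation at $x$ on $H_P$. We normalize this factor to one.

Measuring lengths in units of $h$ replaces $\kappa$ by $\kappa h$ and leaves ratios of variances unchanged. The constants in Appendices A and B are uniform over $\kappa$ in any bounded subset of $(0,\infty)$.

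**Lemma 1.** *Let $N\subseteq P$ be closed sets with $x\notin P$. Let $\psi$ be a unit vector of $H_P$ orthogonal to $H_{P\cup\{x\}}$. Then*
$$q:=1-\frac{v(x\mid P)}{v(x\mid N)}=\sup\{\langle\psi,V\rangle^2:V\in H_{N\cup\{x\}},\ \|V\|=1\}.$$

*Proof.* Define $\psi^N$ in the same way with $N$ in place of $P$. For $f\in H_N$ we have $f(x)^2=v(x\mid N)\langle f,\psi^N\rangle^2$. Taking $f=\psi$ gives $\langle\psi,\psi^N\rangle^2=1-q$. The remaining component of $\psi$ is its projection on $H_{N\cup\{x\}}$. ∎

Let $\psi_i,q_i$ correspond to $x=s_i$, $P=P_{i-1}$ and $N=N(s_i)$. Then
$$\mathcal E=-\tfrac12\sum_i\log(1-q_i),\tag{4}$$
and $\{\psi_i:i>t\}$ is an orthonormal basis of $H_{P_t}\ominus H_{\mathcal S}$.

If $f,g\in H$ have supports at positive distance, then
$$\langle f,g\rangle=\iint f(x)k(x-z)g(z)\,dx\,dz.\tag{5}$$
For integer $\alpha$, we have $k=0$. Otherwise
$$k(z)=\frac1{\Gamma(-\alpha)}\int_0^\infty t^{-\alpha-1}e^{-\kappa^2t}(4\pi t)^{-d/2}e^{-|z|^2/(4t)}\,dt .$$
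This follows from the identity
$$\lambda^\alpha=\frac{1}{\Gamma(-\alpha)}\int_0^\infty t^{-\alpha-1}\Big\{e^{-\lambda t}-\sum_{p<\alpha}\frac{(-\lambda t)^p}{p!}\Big\}dt,$$
whose polynomial terms give local operators. In all cases
$$|k(z)|+|z|\,|\nabla k(z)|\le C|z|^{-d-2\alpha}.\tag{6}$$
For non-integer $\alpha$, the kernel has constant sign. Restricting its integral to $t\le|z|^2$ shows that, for every fixed $C'$,
$$|k(z)|\ge c|z|^{-d-2\alpha}\quad\text{when }\kappa|z|\le C'.\tag{7}$$

## B Zeros, bumps and cutoffs

Write $\ell(Q)$ for the side of a cube $Q$, and $|f|_{\alpha,Q}$ for the usual top-order Sobolev or Sobolev–Slobodeckij seminorm on $Q$. For cubes with bounded overlap, $\sum_Q|f|_{\alpha,Q}^2\le C\|f\|^2$. A half-open cube is *full* for $P$ if each of its $M^d$ congruent half-open subcubes meets $P$.

**Lemma 2.** *There is a power of two $M=M(d,\nu)$ such that, if $Q$ is full for $P$ and $f\in H_P$, then with $\ell=\ell(Q)$,*
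$$\|f\|_{L^2(Q)}\le C\ell^\alpha|f|_{\alpha,Q},\tag{8}$$
$$|f(z)|\le C\ell^\nu\big(1+\operatorname{dist}(z,Q)/\ell\big)^{\nu+1}\|f\|\qquad(z\in\mathbb R^d).\tag{9}$$

*Proof.* By scaling, take $Q=[0,1)^d$. Choose one point of $P$ in each subcube, forming a set $Y$. For large $M$, Markov's polynomial inequality gives $\sup_Q|p|\le2\max_Y|p|$ for all polynomials $p$ of degree less than $\alpha$.

By the Bramble–Hilbert lemma (Dupont and Scott, 1980) and Sobolev embedding, some such $p$ satisfies $\sup_Q|f-p|\le C|f|_{\alpha,Q}$. Since $f$ vanishes on $Y$, this proves (8).

By duality, there are weights $\lambda_y$ with $\sum_Y\lambda_yp(y)=p(z)$ for $\deg p\le\lfloor\nu\rfloor$ and $\sum|\lambda_y|\le C(1+|z|)^{\lfloor\nu\rfloor}$. Taylor's formula gives
$$\Big|e^{i\xi\cdot z}-\sum_Y\lambda_ye^{i\xi\cdot y}\Big|\le C(1+|z|)^{\nu+1}\min(1,|\xi|^{\lfloor\nu\rfloor+1}).$$
The last factor is square integrable against $|\xi|^{-2\alpha}d\xi$. Fourier inversion of $f(z)-\sum\lambda_yf(y)$ and Cauchy–Schwarz give (9). ∎

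Fix a smooth $\beta\ge0$ of integral one, supported in the middle half of the unit cube. Let $\beta_Q$ be its translate and dilate to $Q$, so that $\int\beta_Q=\ell(Q)^d$.

**Lemma 3.** *For finitely many disjoint cubes with $\kappa\ell(Q)\le C'$, and any $f\in H$,*
$$\Big\|\sum_Qc_Q\beta_Q\Big\|^2\le C\sum_Qc_Q^2\,\ell(Q)^{d-2\alpha},\qquad \sum_Q\ell(Q)^{2\alpha-d}\langle f,\beta_Q\rangle^2\le C\|f\|^2 .$$

*Proof.* Scaling gives $\|\beta_Q\|^2\le C\ell(Q)^{d-2\alpha}$. By (5) and (6), the same bound holds for $\sum_{Q'\ne Q}|\langle\beta_Q,\beta_{Q'}\rangle|$. The first inequality follows from $2|c_Qc_{Q'}|\le c_Q^2+c_{Q'}^2$, and the second is its dual. ∎

For a smooth, compactly supported $\varphi(x)=\int e^{i\zeta\cdot x}\hat\varphi(\zeta)\,d\zeta$, put
$$A_\varphi=\Big(\int|\hat\varphi|\Big)^\alpha\int|\zeta|^\alpha|\hat\varphi(\zeta)|\,d\zeta .$$

**Lemma 4.** *Let $\varphi\ge0$ have maximum one. Then $\|\varphi u\|\le2\|u\|+CA_\varphi\|u\|_2$ for $u\in H$. Suppose also that $\langle\psi,\varphi^2\psi\rangle=0$, and that $\tilde\varphi\in C_c^\infty$ equals one near $\operatorname{supp}\varphi$. For every $\epsilon\in(0,1]$,*
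$$\|\varphi\psi\|^2\le\epsilon\|\tilde\varphi\psi\|^2+C_\epsilon A_\varphi^2\|\tilde\varphi\psi\|_2^2+|\langle(1-\tilde\varphi)\psi,\varphi^2\psi\rangle|.\tag{10}$$

*Proof.* The symbol $\sigma(\xi)=(\kappa^2+|\xi|^2)^{\alpha/2}$ satisfies
$$|\sigma(\xi+\zeta)-\sigma(\xi)|\le\epsilon\sigma(\xi)+C\epsilon^{-\alpha}|\zeta|^\alpha .$$
To check this, separate the cases $|\zeta|\le c\epsilon\,\sigma(\xi)^{1/\alpha}$ and $|\zeta|>c\epsilon\,\sigma(\xi)^{1/\alpha}$. Apply it with $\epsilon/\int|\hat\varphi|$ in place of $\epsilon$, and integrate against $|\hat\varphi|$. The commutator $\mathcal C=\mathcal L\varphi-\varphi\mathcal L$ then satisfies
$$\|\mathcal Cu\|_2\le X:=\epsilon\|u\|+C\epsilon^{-\alpha}A_\varphi\|u\|_2 .$$
Hence $\|\varphi u\|\le\|u\|+X$, which gives the first claim, and $\|\mathcal C(\varphi u)\|_2\le2X$. Consequently
$$\|\varphi u\|^2-\langle u,\varphi^2u\rangle=\int\mathcal Cu\;\mathcal L(\varphi u)-\int\mathcal Lu\;\mathcal C(\varphi u)\le3X\|u\|+X^2 .$$
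Take $u=\tilde\varphi\psi$, for which $\langle u,\varphi^2u\rangle=-\langle(1-\tilde\varphi)\psi,\varphi^2\psi\rangle$. Young's inequality and a change of $\epsilon$ give (10). ∎

## C Properties of the construction: proof of Theorem 2

### C.1 Counting

Let $n_j$ be the number of heavy level-$j$ tiles. Then $|G_j|\le CR^dn_j$ and
$$R^dn_j\le\min\{n,(2^j+R)^d\}.$$
A heavy tile has two data locations in a common subcube of side $2^{-j}$, so $n_j=0$ unless $2^{-j}>\eta$. Summing over $j$ gives both deterministic bounds on $|\mathcal S|$.

Also, $R^{2d}n_j$ is at most the number of ordered pairs of data locations sharing a level-$j$ tile. For independent uniform locations this gives $E(R^dn_j)\le n^22^{-jd}$. Using this bound when $2^{jd}>n$ proves the claim in expectation.

Fix $x$ of stage $j$, with $h=2^{-j}$. Its predecessors lie either in $2^{-j-1}\mathbb Z^d$ or among the data in non-heavy tiles of level $j+1$. Hence at most $CR^d$ of them lie in $\mathrm{Cube}(x,\sqrt d\,Rh)$. The $l$th lattice in (2) contributes at most $C(R/2^l)^d$ points. For small $c_0$, the graded set therefore has at most $m$ elements, and the $m$ nearest predecessors include every predecessor in $\mathrm{Cube}(x,Rh)$. We can thus treat nearest neighbors as the case $K=0$.

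If $j\ge0$, then $\operatorname{dist}_\infty(x,U_j)\le Rh$. It follows that
$$4^lh\,\mathbb Z^d\cap\mathrm{Cube}(x,2^lRh)\subseteq G_{j-2l}\qquad(0\le2l\le j).\tag{11}$$
All these points precede $x$. In particular, $x\notin h\mathbb Z^d$.

### C.2 Decay

Let $P$ be the set of predecessors of $x$, enlarged by all of $h\mathbb Z^d$ if $j\ge0$. The enlargement can only increase $q$ in Lemma 1. By (11), it adds no point to $\mathrm{Cube}(x,Rh)$. Move $x$ to the origin and measure lengths in units of $h$. Then
$$\|f\|_2\le C\|f\|\qquad(f\in H_P).\tag{12}$$
For $j\ge0$ this follows from (8). For $j=-1$ it follows from $\|f\|_2\le(2\kappa)^{-\alpha}\|f\|$.

Take a smooth nonnegative partition of unity $\varphi_a(z)=\varphi(z/\ell-a)$, $a\in\mathbb Z^d$, with $\operatorname{supp}\varphi\subseteq[-1,1]^d$. The constant $\ell\ge1$ is chosen below. Note that $\varphi(0)=1$ and $A_{\varphi_a}=C\ell^{-\alpha}$. Put $\tilde\varphi_a=\sum_{|b-a|_\infty\le3}\varphi_b$ and $e_a=\|\varphi_a\psi\|$, with $\psi$ as in Lemma 1. By Lemma 4 and (12), $e_a\le C$.

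If $|a|_\infty\ge2$, then $\varphi_a^2\psi\in H_{P\cup\{0\}}$, so (10) applies. By (12), $\|\varphi_b\psi\|_{L^1}\le C\ell^{d/2}e_b$. Using (5) and (6) for the last term of (10), we get
$$e_a^2\le(\epsilon+C_\epsilon\ell^{-2\alpha})\Big(\sum_{|b-a|_\infty\le3}e_b\Big)^2+C\ell^{-2\alpha}e_a\sum_{|b-a|_\infty\ge4}\frac{e_b}{|a-b|^{d+2\alpha}} .$$
The last sum is absent for integer $\alpha$.

Put $\gamma(a)=(1+|a|)^{-d-2\alpha}$, multiplied by $e^{-|a|}$ if $\alpha$ is an integer. In both cases $\gamma*\gamma\le C\gamma$. Given $\epsilon_1>0$, choosing $\epsilon$ small and then $\ell$ large yields
$$e\le C\,1_{\{|a|_\infty\le1\}}+\epsilon_1\,\gamma*e .$$
Fix $\epsilon_1$ small. Since $e$ is bounded, iteration gives
$$e_a\le C\gamma(a).\tag{13}$$

### C.3 Summing over shells

Let $V\in H_{N\cup\{0\}}$ with $\|V\|=1$, where $N$ is the neighbor set. Put $Q_a=\ell(a+[-2,2]^d)$ and $X_l=\mathrm{Cube}(0,2^lR)$. We have $\langle\psi,V\rangle=\sum_a\langle\psi,\varphi_aV\rangle$.

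If $Q_a\subseteq X_0$, then $\varphi_aV$ vanishes on $P\cup\{0\}$, and the corresponding term is zero. For every other $a$, split $\psi$ using $\tilde\varphi_a$. Then (5), (6) and (13) give
$$|\langle\psi,\varphi_aV\rangle|\le C\gamma(a)\big(\|\varphi_aV\|+\|\varphi_aV\|_2\big)\le C\gamma(a)\big(\|V\|_{L^2(Q_a)}+|V|_{\alpha,Q_a}\big).$$
Group these terms by the least $l$ with $Q_a\subseteq X_l$. For large $R$, the indices in group $l$ satisfy $|a|\ge c2^lR$. Cauchy–Schwarz gives
$$|\langle\psi,V\rangle|\le C\sum_{l\ge1}(2^lR)^{-d/2-2\alpha}\big(1+\|V\|_{L^2(X_l)}\big).\tag{14}$$

There are three cases.

- If $2l>j$, then $\|V\|_2\le(\kappa h)^{-\alpha}\le C4^{l\alpha}$.
- If $2l\le j$ and $l\le K$, then (2) and (11) allow us to tile $X_l$ by cubes that are full for $N$, with side between $M4^l$ and $2M4^l$. By (8), $\|V\|_{L^2(X_l)}\le C4^{l\alpha}$.
- If $K<l\le j/2$, then $X_K$ is full for $N$. By (9), $\|V\|_{L^2(X_l)}\le C(2^lR)^{d/2}(2^KR)^\nu2^{(l-K)(\nu+1)}$.

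In the first two cases the $l$th term of (14) is at most $CR^{-d/2-2\alpha}2^{-ld/2}$. In the third case the terms decrease geometrically, because $2\alpha>\nu+1$. Therefore
$$q\le C\big\{R^{-d-4\alpha}+(2^KR)^{-d-2\alpha}\big\}.$$
For graded neighbors $2^K\asymp R$, so $q\le CR^{-d-4\alpha}$. For nearest neighbors $q\le CR^{-d-2\alpha}$. For integer $\alpha$, the $l$th term of (14) gains a factor $e^{-c2^lR}$, so $q\le Ce^{-cR}$.

For $m\ge m_0$, all these bounds are at most $1/2$. Equation (4) then gives $\mathcal E\le|\mathcal S|\max_iq_i$, proving Theorem 2. ∎

## D Arbitrary orderings: proof of Theorem 3

Rescale the unit cube to $[0,L]^d$, where $L=n^{1/d}$. The decay parameter becomes $\kappa/L$, and (3) becomes
$$\int_{[0,L]^d}\operatorname{dist}(z,\mathcal S)^{2\alpha}dz\le\Lambda n.$$
We choose constants in the following order: $\tau$ large, $\theta$ small, $\lambda_0$ large, and finally $C_*$ large. Put $r=C_*m^{1/d}$. Since $r\le C_*L^{1/2}$, for $n\ge n_0$ we have $r\le L/10$ and
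$$L^{-d-2\alpha}\le r^{-d-4\alpha}.\tag{15}$$
Until the end of D.5, constants $c,C$ are independent of these four choices. Constants $C_\tau$ may depend on $\tau$.

### D.1 A measure of holes

Fix a center $y\in r\mathbb Z^d\cap[L/4,3L/4]^d$. There are $\asymp n/r^d$ such centers. Let $Q_j$ be the half-open cube of side $2^jr$ centered at $y$. The cubes $Q_0$ belonging to different centers are disjoint.

Partition space into *top cubes* $W$. Layer zero is $Q_0$. Layer $j\ge1$ consists of the cubes of side $2^{j-2}r$ that tile $Q_j\setminus Q_{j-1}$. The weight
$$\omega(z)=(r+|z-y|)^{-d-2\alpha}$$
is comparable to $\ell(W)^{-d-2\alpha}$ on $W$.

For a finite set $P$, a cube is *empty* if it misses $P$. Define
$$\mu_P(W)=\sum_Q\ell(Q)^{d+2\alpha},\qquad D(P)=\sum_W\ell(W)^{-2d-4\alpha}\mu_P(W),$$
where $Q$ ranges over the maximal empty dyadic subcubes of $W$. Any disjoint family of empty dyadic subcubes of $W$ has $\sum\ell(Q)^{d+2\alpha}\le\mu_P(W)$.

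The quantity $D$ decreases as points are added. Adding one point divides it by at most $2^{d+2\alpha}$, since only one maximal empty cube is affected, and one of its children stays empty. Also
$$D(\emptyset)\ge r^{-d-2\alpha},\qquad D(P)\le C\int\omega^2\operatorname{dist}(\cdot,P)^{2\alpha}.\tag{16}$$

If $W$ is full, subdivide it repeatedly, splitting a cube whenever all its children are full. This terminates because $P$ is finite. Each resulting *terminal cube* $Q$ is full and contains an empty dyadic cube of side $\ell(Q)/(2M)$. Thus
$$\sum_{Q\text{ terminal in }W}\ell(Q)^{d+2\alpha}\le C\mu_P(W).\tag{17}$$

**Lemma 5.** *If $Q_0$ is full for $P$, then $\int\omega|f|\le CD(P)^{1/2}\|f\|$ for all $f\in H_P$.*

*Proof.* Let $J\ge1$ be the first layer containing a top cube that is not full. On a terminal cube in an earlier layer, (8) gives $\int_Q|f|\le C\ell(Q)^{\alpha+d/2}|f|_{\alpha,Q}$. Cauchy–Schwarz and (17) give the required bound on $Q_{J-1}$.

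Outside $Q_{J-1}$, apply (9) to a top cube in layer $J-1$. Since $2\alpha>\nu+1$,
$$\int_{\mathbb R^d\setminus Q_{J-1}}\omega|f|\le C(2^Jr)^{-\alpha-d/2}\|f\|.$$
The non-full cube in layer $J$ gives $D(P)\ge c(2^Jr)^{-d-2\alpha}$, which completes the proof. ∎

### D.2 Stopping the ordering

Apply (16) to $\mathcal S$. Outside $[0,L]^d$ we have $\operatorname{dist}(z,\mathcal S)\le C|z-y|$, so this region contributes at most $CL^{-d-2\alpha}$. The sum of $\omega(z)^2$ over all centers is at most $Cr^{-2d-4\alpha}$. By (15) and Markov's inequality, at least half the centers therefore satisfy
$$D(\mathcal S)\le C_1r^{-d-4\alpha}.\tag{18}$$
Fix such a center, take $\tau>C_1$, and put $\Theta=\tau r^{-d-4\alpha}$.

Let $t$ be the first index with $D(P_t)\le\Theta$, and write $P=P_t$. For large $r$ we have $t\ge1$, so
$$c\Theta\le D(P)\le\Theta,\qquad\mu_P(Q_0)\le\tau r^d .\tag{19}$$
In particular, $Q_0$ is full for large $r$. Let $\ell_P(z)$ be the side of the terminal cube containing $z\in Q_0$. By (17),
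$$\int_{Q_0}\ell_P^{2\alpha}\le C\tau r^d,\qquad \ell_P\le\delta:=C(\tau r^d)^{1/(d+2\alpha)} .\tag{20}$$
Empty dyadic cubes in $Q_0$ also have side at most $\delta$, and $\delta/r\to0$ as $r\to\infty$.

By Lemma 2, every $f\in H_P$ satisfies
$$\|\ell_P^{-\alpha}f\|_{L^2(Q_0)}\le C\|f\|,\qquad\sup_{Q_0}|f|\le C\delta^\nu\|f\|.\tag{21}$$
Lemma 5, (21) and Bessel's inequality now give
$$\sum_{i>t}\Big(\int G\psi_i\Big)^2\le C\Theta\quad\text{if }|G|\le\omega,\qquad\qquad\sum_{i>t}\psi_i(z)^2\le C\delta^{2\nu}\quad\text{if }z\in Q_0.\tag{22}$$

Put $\rho=r/50$. The two balls of radius $10\rho$ centered at $y\pm(r/4,0,\ldots,0)$ lie in $Q_0$ and are $r/10$ apart. For large $r$, no maximal empty cube meets both. We can therefore choose one of the two ball centers, $y_*$, so that the maximal empty cubes missing $B(y_*,10\rho)$ carry at least half of $D(P)$.

Call an index $i>t$ *near* if $|s_i-y_*|<3\rho$, and *far* otherwise. Fix two smooth functions of $|z-y_*|/\rho$, with values in $[0,1]$:

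- $\chi_1$ equals one for $|z-y_*|\le\rho$ and vanishes for $|z-y_*|\ge2\rho$.
- $\chi_2$ equals one for $5\rho\le|z-y_*|\le6\rho$ and vanishes unless $4\rho<|z-y_*|<7\rho$.

### D.3 Local energy

**Lemma 6.** $\displaystyle\sum_{i\ \rm far}\|\chi_1\psi_i\|^2+\sum_{i\ \rm near}\|\chi_2\psi_i\|^2\le C_\tau r^{-4\alpha}$.

*Proof.* Consider either sum, with cutoff $\chi$. Its locations $s_i$ lie outside the open $\rho$-neighborhood of $\operatorname{supp}\chi$. Choose cutoffs $\varphi_0=\chi,\varphi_1,\varphi_2,\ldots$ with values in $[0,1]$, supported in that neighborhood, such that:

- $\varphi_{l+1}=1$ within distance $c2^{-l}r$ of $\operatorname{supp}\varphi_l$;
- the derivatives of $\varphi_l$ of order $p$ are bounded by $C_p(2^l/r)^p$.

Then $A_{\varphi_l}^2\le Cb^lr^{-2\alpha}$. Here and below, $b>1$ depends only on $d$ and $\nu$. Summing over the relevant indices, put
$$E_l=\sum_i\|\varphi_l\psi_i\|^2,\qquad\tilde E_l=\sum_i\|\varphi_l\psi_i\|_2^2 .$$

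Since $\varphi_l^2\psi_i\in H_{P_i}$, we may apply (10) with $\tilde\varphi=\varphi_{l+1}$. Its last term is $|\int\varphi_l^2\psi_iF_{l,i}|$, where
$$F_{l,i}(z)=\int k(z-x)(1-\varphi_{l+1}(x))\psi_i(x)\,dx .$$
For $z\in\operatorname{supp}\varphi_l$, the kernel in this integral is bounded by $Cb^l\omega(x)$. Enlarging $b$, (22) gives $\sum_iF_{l,i}(z)^2\le Cb^l\Theta$. By (21),
$$\Big|\int\varphi_l^2\psi_iF_{l,i}\Big|\le\tfrac12\|\varphi_l\psi_i\|^2+C\int_{\operatorname{supp}\varphi_l}\ell_P^{2\alpha}F_{l,i}^2 .$$
Summing and using (20), we obtain
$$E_l\le2\epsilon E_{l+1}+C_\epsilon b^l\big(r^{-2\alpha}\tilde E_{l+1}+\tau^2r^{-4\alpha}\big).\tag{23}$$

By (21) and (22), $\tilde E_{l+1}\le C\min(\delta^{2\alpha}E_{l+1},\,r^d\delta^{2\nu})$. Put $\zeta=4\alpha^2/(d+2\alpha)$, and define $\sigma\in(0,1)$ by $\zeta(1-\sigma)/\sigma=4\alpha$. Then
$$r^{-2\alpha}\tilde E_{l+1}\le C_\tau\min(r^{-\zeta}E_{l+1},1)\le C_\tau(r^{-\zeta}E_{l+1})^{1-\sigma}.$$
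Young's inequality turns (23) into
$$E_l\le3\epsilon E_{l+1}+C_{\epsilon,\tau}\,b^{l/\sigma}r^{-4\alpha}.$$
There are finitely many indices $i$, so Lemma 4 bounds $E_l$ by $b^l$ times a finite number independent of $l$. Choose $\epsilon$ with $3\epsilon b^{1/\sigma}\le1/2$ and iterate. The remainder tends to zero, leaving $E_0\le C_\tau r^{-4\alpha}$. ∎

### D.4 The far indices interact with the block

For $|z-y_*|\le\rho/2$, define
$$F_i(z)=\int k(z-x)(1-\chi_1(x))\psi_i(x)\,dx .$$

**Lemma 7.** *For sufficiently large $\tau$, and then sufficiently large $r$, we have $\sum_{i\ \rm far}F_i(y_*)^2\ge c_1\Theta$.*

*Proof.* Top cubes with $\ell(W)>L$ contribute at most $CL^{-d-2\alpha}$ to $D(P)$. By (15) and (19), this is at most $D(P)/8$ for large $\tau$. Hence there is a finite family of maximal empty cubes $Q$ that miss $B(y_*,10\rho)$, lie in top cubes $W_Q$ of side at most $L$, and contribute $D'\ge D(P)/4$ in total. Put
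$$g=\sum_Q\ell(W_Q)^{-d-2\alpha}\ell(Q)^{2\alpha}\beta_Q\in H_P,\qquad\mathcal F(f)=\int k(y_*-x)(1-\chi_1(x))f(x)\,dx .$$
Lemma 3 gives $\|g\|^2\le CD'$. The constant sign of $k$ and (7) give $|\mathcal F(g)|\ge cD'$. Thus
$$|\mathcal F(g)|\ge c\Theta^{1/2}\|g\|.\tag{24}$$

We next show that the near $\psi_i$ are almost orthogonal to $g$. For near $i$, write
$$\psi_i=f_{\rm in}+\chi_2\psi_i+f_{\rm out},$$
where $f_{\rm in}$ is supported in $\{|z-y_*|\le5\rho\}$ and $f_{\rm out}$ in $\{|z-y_*|\ge6\rho\}$. For any $f\in H_P$ supported in the latter region, (5), (6) and Lemma 5 give
$$|\langle f_{\rm in}+\chi_2\psi_i,f\rangle|\le Y_i\|f\|,\qquad Y_i:=\|\chi_2\psi_i\|+C\Theta^{1/2}\|\psi_i\|_{L^1(Q_0)} .$$
Since $f_{\rm out}\in H_{P_i}$, it is orthogonal to $\psi_i$. Taking $f=f_{\rm out}$ therefore gives $\|f_{\rm out}\|\le Y_i$. Taking $f=g$ then gives $|\langle\psi_i,g\rangle|\le2Y_i\|g\|$.

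By (22) and (20),
$$\sum_{i>t}\|\psi_i\|_{L^1(Q_0)}^2\le Cr^{2d}\delta^{2\nu}\le C_\tau r^{3d}.$$
Together with Lemma 6 and the identity $2d-4\alpha=-4\nu$, this yields
$$\sum_{i\ \rm near}\langle\psi_i,g\rangle^2\le C_\tau r^{-4\nu}\|g\|^2.\tag{25}$$

Finally, expand $g=\sum_{i>t}\langle\psi_i,g\rangle\psi_i+g_{\mathcal S}$, where $g_{\mathcal S}\in H_{\mathcal S}$, and apply $\mathcal F$. Bound the near terms by (22) and (25). Bound $\mathcal F(g_{\mathcal S})$ by Lemma 5 for $\mathcal S$, using (18). Comparison with (24) gives
$$c\Theta^{1/2}\le\Big(\sum_{i\ \rm far}F_i(y_*)^2\Big)^{1/2}+C_\tau r^{-2\nu}\Theta^{1/2}+C\tau^{-1/2}\Theta^{1/2}.$$
Choose $\tau$ and then $r$ large enough to absorb the last two terms. ∎

### D.5 What the neighbors miss

Let $\mathcal B\subset B(y_*,\rho/2)$ be the cube of side $\theta r$ centered at $y_*$. Divide it into congruent cubes of side $\lambda$. For far $i$, let $I_i$ be the collection of these cubes that miss $N(s_i)$. Suppose that
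$$I_i\text{ contains at least half of the cubes, for every far }i.\tag{26}$$
Define
$$Z_y=\sum_{i\ \rm far}\ \sum_{Q\in I_i}\lambda^{2\alpha-d}\langle\psi_i,\beta_Q\rangle^2 .$$
By (5),
$$\langle\psi_i,\beta_Q\rangle=\lambda^dF_i(y_*)+\int\beta_Q\,\{F_i-F_i(y_*)\}+\langle\chi_1\psi_i,\beta_Q\rangle .$$

Consider the contribution of each of these three terms separately to the sum of squares defining $Z_y$.

- By (26) and Lemma 7, the first contributes at least $\frac12c_1\Theta\lambda^{2\alpha}(\theta r)^d$.
- By (6) and (22), $\sum_{i>t}\{F_i(z)-F_i(y_*)\}^2\le C\theta^2\Theta$ on $\mathcal B$. Hence the second contributes at most $C\theta^2\Theta\lambda^{2\alpha}(\theta r)^d$.
- By Lemmas 3 and 6, the third contributes at most $C_\tau r^{-4\alpha}$.

Since $\Theta r^d=\tau r^{-4\alpha}$, the triangle inequality gives
$$Z_y^{1/2}\ge\Big\{\big(\sqrt{c_1/2}-C\theta\big)\tau^{1/2}\theta^{d/2}\lambda^\alpha-C_\tau\Big\}r^{-2\alpha}.$$
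Fix $\theta$ small and then $\lambda_0$ large. For $\lambda\ge\lambda_0$, we obtain $Z_y\ge c\lambda^{2\alpha}r^{-4\alpha}$.

For fixed $i$, the cubes arising from different centers are disjoint, and their bumps vanish on $N(s_i)\cup\{s_i\}$. Apply Lemma 3 to the projection of $\psi_i$ on $H_{N(s_i)\cup\{s_i\}}$, whose squared norm is $q_i$ by Lemma 1. Summing over $i$ and over the centers satisfying (18), we get from (4)
$$\mathcal E\ge\tfrac12\sum_iq_i\ge c\sum_yZ_y\ge c\,n\,\lambda^{2\alpha}r^{-d-4\alpha}.\tag{27}$$

### D.6 Completing the two bounds

*Arbitrary neighbor sets.* Choose $\lambda\in[\lambda_0,2\lambda_0]$ with $\theta r/\lambda$ an integer. For large $C_*$, the block $\mathcal B$ contains at least $2m$ cubes, so (26) holds. Since $r=C_*m^{1/d}$, (27) gives $\mathcal E\ge cnm^{-1-4\alpha/d}$.

*Nearest neighbors.* We first show that every ball of radius $\rho/2$ inside $Q_0$ contains more than $m$ points of $P$. Such a ball contains a dyadic cube of side at least $cr$. Divide that cube into between $2m$ and $2^{d+1}m$ congruent dyadic pieces. If the ball contained at most $m$ points of $P$, at least $m$ pieces would be empty. Then $\mu_P(Q_0)\ge cC_*^{2\alpha}r^d$, which contradicts (19) for large $C_*$.

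For far $i$, take the ball of radius $\rho/2$ centered at distance $2\rho$ from $y_*$ in the direction of $s_i$. It contains more than $m$ predecessors of $s_i$, all closer to $s_i$ than any point of $\mathcal B$. Hence $N(s_i)$ misses $\mathcal B$, and (26) holds with $\lambda=\theta r$. Now (27) gives
$$\mathcal E\ge cnr^{-d-2\alpha}\ge cnm^{-1-2\alpha/d}.$$
This proves Theorem 3. ∎

## References

Bao, J. Y., Ye, F. and Yang, Y. (2020). Screening effect in isotropic Gaussian processes. *Acta Mathematica Sinica, English Series*, 36.

Datta, A., Banerjee, S., Finley, A. O. and Gelfand, A. E. (2016). Hierarchical nearest-neighbor Gaussian process models for large geostatistical datasets. *Journal of the American Statistical Association*, 111. arXiv:1406.7343.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Mathematics of Computation*, 34.

Guinness, J. (2018). Permutation and grouping methods for sharpening Gaussian process approximations. *Technometrics*, 60.

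Hangelbroek, T., Narcowich, F. J., Rieger, C. and Ward, J. D. (2018). An inverse theorem for compact Lipschitz regions in $\mathbb R^d$ using localized kernel bases. *Mathematics of Computation*, 87. arXiv:1508.02952.

Hangelbroek, T., Narcowich, F. J. and Ward, J. D. (2010). Kernel approximation on manifolds I: bounding the Lebesgue constant. *SIAM Journal on Mathematical Analysis*, 42.

Jaffard, S. (1990). Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications. *Annales de l'Institut Henri Poincaré, Analyse Non Linéaire*, 7.

Kang, M., Schäfer, F., Guinness, J. and Katzfuss, M. (2024). Asymptotic properties of Vecchia approximation for Gaussian processes. arXiv:2401.15813.

Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Mathematics of Computation*, 74.

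Schäfer, F., Katzfuss, M. and Owhadi, H. (2021). Sparse Cholesky factorization by Kullback–Leibler minimization. *SIAM Journal on Scientific Computing*, 43. arXiv:2004.14455.

Schäfer, F., Sullivan, T. J. and Owhadi, H. (2021). Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. *Multiscale Modeling and Simulation*, 19.

Stein, M. L. (2002). The screening effect in kriging. *Annals of Statistics*, 30.

Stein, M. L. (2011). When does the screening effect hold? *Annals of Statistics*, 39.

Stein, M. L., Chi, Z. and Welty, L. J. (2004). Approximating likelihoods for large spatial data sets. *Journal of the Royal Statistical Society, Series B*, 66.

Szabo, B. and Zhu, Y. (2024). Vecchia Gaussian processes: on probabilistic and statistical properties. arXiv:2410.10649.

Vecchia, A. V. (1988). Estimation and model identification for continuous spatial processes. *Journal of the Royal Statistical Society, Series B*, 50.

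Zhu, Y., Peruzzi, M., Li, C. and Dunson, D. B. (2024). Radial neighbours for provably accurate scalable approximations of Gaussian processes. *Biometrika*, 111.
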